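\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Aggregate Markov models: attainable compensators\\ and the sharp number of microstates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\sc Abstract}\end{center}
{\small The compensators of an aggregate Markov model are given by a matrix formula of Ahmad, Bladt, and Furrer. This paper establishes a converse and its sharp quantitative form. The formula is extended to transition rates with point masses, and the total variation limits of aggregate Markov models are shown to be exactly the jump processes whose compensators are dominated by a deterministic measure. For fully path-dependent intensities of any H\"older smoothness $\beta>0$, the worst-case number of microstates needed for accuracy $e^{-L}$ is
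\[
\exp\bigg\{\frac{L^2}{8\min\{\beta,3\}(\log L-\log\log L)}+O\Big(\frac{L^2}{\log^2L}\Big)\bigg\}.
\]
If the non-zero intensities are bounded away from zero, then $\beta$ replaces $\min\{\beta,3\}$. Each bound is attained by one explicit two-state process. The results carry over to the valuation of path-dependent contracts.}

\section{Introduction}

In this paper, we determine which jump processes can be approximated in total variation by aggregate Markov models, and how many microstates the approximation takes. The target process may depend on its entire past.

An aggregate Markov model is a time-inhomogeneous Markov chain whose states, the microstates, are observed only up to a grouping into macrostates. Ahmad, Bladt, and Furrer~\cite{ABF} proposed these models for multi-state life insurance. Their main structural result~\cite[Theorem~4.3]{ABF} expresses the compensators of the observed counting processes as ratios of matrix products along the observed path. It assumes absolutely continuous cumulative rates, and it does not say which kinds of path dependence the formula can produce.

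Several earlier results bear on this question. For time-homogeneous chains, the filter and the law of the observed process were derived by Confortola and Fuhrman~\cite{CF}. Asmussen and Koole~\cite{AK} proved that Markovian arrival streams are weakly dense among marked point processes. Closest to the present work, Bladt, Minca, and Peralta~\cite{BMP} answered the denseness conjecture of~\cite{ABF} by approximating semi-Markov processes with bounded rates in the Skorokhod topology. Convergence in these senses does not control all bounded contracts at once. We are not aware of earlier matching bounds on the number of microstates for general path-dependent targets.

Our first contribution, Theorem~\ref{thm:comp}, extends the compensator formula to arbitrary cumulative rates, an extension proposed in~\cite[Section~7]{ABF}, and adds a converse. Its proof is short. The second and principal contribution is Theorem~\ref{thm:main}, which gives the logarithm of the required number of microstates with its exact constant and its second-order term, for every degree of smoothness. The number grows faster than any power of the inverse error. Smoothness beyond order three helps if the intensities stay away from zero, but not otherwise.

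Some of the tools are borrowed. The upper bound uses Doob's $h$-transform, Bernstein-type polynomials, and the usual matrix product (tensor train) form of a tensor. The lower bound starts from the classical observation, cf.~\cite{Gil}, that hidden states factorize the joint law of past and future. Its use of the inner product and of decompositions into well-spread pieces is inspired by communication complexity~\cite{CG,GLMWZ}.

Section~\ref{sec:prelim} recalls background material, and Section~\ref{sec:setup} defines the models. The main results are stated in Section~\ref{sec:prop} and applied to valuation in Section~\ref{sec:val}. Section~\ref{sec:ex} presents the extremal processes, and Section~\ref{sec:conc} ends with some remarks. All proofs are collected in Appendix~\ref{ap}.

\section{Preliminaries}\label{sec:prelim}

The contract horizon is scaled to $[0,1]$. A \emph{clock} is a finite deterministic measure $\mu$ on $(0,1]$. The total variation distance is $\|\PP-\QQ\|=\sup_A|\PP(A)-\QQ(A)|$.

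\subsection{Product integrals}

For a $\mu$-integrable square matrix function $\bm A$, the product integral is
\[
\bm F(s,t)=\prod_{(s,t]}(\bm I+\bm A\md\mu)=\bm I+\sum_{n\ge1}\int_{s<t_1<\dots<t_n\le t}\bm A(t_1)\cdots\bm A(t_n)\md\mu^{\otimes n}.
\]
We use two facts from~\cite{GJ}. First, the forward and backward equations hold:
\[
\bm F(s,t)-\bm I=\int_{(s,t]}\bm F(s,u-)\bm A(u)\,\mu(\mathrm du)=\int_{(s,t]}\bm A(u)\bm F(u,t)\,\mu(\mathrm du).
\]
Second, call a $\mu$-integrable $\bm M$ a \emph{rate function} if it has non-negative off-diagonal entries and zero row sums, and $\bm I+\mu(\{t\})\bm M(t)$ is non-negative. Then there is a non-explosive Markov jump process that moves from $e$ to $e'$ with hazard $M_{ee'}(t)\mu(\mathrm dt)$, and its transition matrices are the product integrals of $\bm M$.

\subsection{Jump processes}

Let $Z$ be a non-explosive jump process on $\mathcal J=\{1,\dots,J\}$, $J\ge2$, with $Z(0)=1$. Let $N_{jk}$ count its jumps from $j$ to $k$. Write $T_n$ for the jump times, with $T_0=0$ and with $T_n=\infty$ if there are fewer than $n$ jumps in $(0,1]$. Put $Y_n=Z(T_n)$ and $S_n=(T_i,Y_i)_{i\le n}$.

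A path with $n$ jumps is a list $s_n=(t_i,y_i)_{i\le n}$. The path space therefore has one component $\{0<t_1<\dots<t_n\le1\}$ for each \emph{route} $y=(y_0,\dots,y_n)$, where $y_0=1$ and $y_i\ne y_{i-1}$. Let $R_\mu$ be the measure which equals $\mu^{\otimes n}$ on each such component, with unit mass for $n=0$.

Compensators refer to the natural filtration of $Z$. By Jacod's formula~\cite{Jac}, the compensator of $N_{jk}$ on $(T_n,T_{n+1}]$ is
\begin{equation}\label{eq:jacod}
\Lambda_{jk}(\mathrm dt)=1_{(Y_n=j)}\frac{\PP(T_{n+1}\in\mathrm dt,\,Y_{n+1}=k\mid S_n)}{\PP(T_{n+1}\ge t\mid S_n)},\qquad 0/0:=0.
\end{equation}

\section{Setup}\label{sec:setup}

\subsection{Aggregate Markov models}

Assign $d_j\ge1$ microstates to each $j\in\mathcal J$, and put $\bar d=\sum_jd_j$. Let $\bm X$ be a Markov jump process on the microstates with clock $\mu$ and rate function $\bm M$, divided into $d_j\times d_k$ blocks $\bm M_{jk}$. It starts in macrostate $1$ with distribution $\bm\pi$. The law of the macrostate process $Z$ is an \emph{aggregate Markov model with clock $\mu$}. It is \emph{smooth} if $\mu$ is Lebesgue measure, which is the case studied in~\cite{ABF}. Atoms of $\mu$ accommodate discrete time and fixed retirement dates. We write
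\[
\bar{\bm P}_j(s,t)=\prod_{(s,t]}(\bm I+\bm M_{jj}\md\mu),\qquad
\bm\alpha(s_n)=\bm\pi\prod_{i=1}^n\bar{\bm P}_{y_{i-1}}(t_{i-1},t_i-)\bm M_{y_{i-1}y_i}(t_i).
\]

\begin{definition}
For a law $\PP$ of $Z$, let $d(\PP,\eps)$ be the least $\bar d$ among aggregate Markov models $\QQ$, with any clock, such that $\|\PP-\QQ\|\le\eps$.
\end{definition}

\subsection{Path-dependent models}

Let $\Delta_n=\{0\le t_1\le\dots\le t_n\le1\}$, $\beta>0$, and $r=\lceil\beta\rceil-1$. For $f$ on $\Delta_n$, let $\|f\|_{C^\beta}$ be the least $B$ such that all partial derivatives of orders $0,\dots,r$ are bounded by $B$, and those of order $r$ satisfy $|\partial f(t)-\partial f(t')|\le B|t-t'|_1^{\beta-r}$.

\begin{definition}
The class $\mathcal C(\beta,H)$ consists of the laws under which, on $(T_n,T_{n+1}]$, a jump to $k\ne Y_n$ has intensity $\nu_{Y_0\cdots Y_nk}(T_1,\dots,T_n,t)$, where each $\nu_{y_0\cdots y_nk}\colon\Delta_{n+1}\to[0,\infty)$ has $C^\beta$-norm at most $H$. In the subclass $\mathcal C_+(\beta,H)$, each of these functions is either identically zero or at least $1/H$.
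\end{definition}

Both classes allow for absorbing states and impossible transitions.

\section{Properties of $Z$}\label{sec:prop}

\subsection{General results}

Part (i) of the following theorem reduces to~\cite[Theorem~4.3]{ABF} for smooth models. Part (ii) says that, up to closure, the formula imposes no restriction other than domination by the clock.

\begin{theorem}\label{thm:comp}
Let $\mu$ be a clock.
\begin{enumerate}
\item[(i)] In an aggregate Markov model with clock $\mu$, $\Lambda_{jk}(\mathrm dt)=\lambda_{jk}(t)\mu(\mathrm dt)$, where
\begin{equation}\label{eq:comp}
\lambda_{jk}(t)=\sum_{n\ge0}1_{(T_n,T_{n+1}]}(t)1_{(Y_n=j)}
\frac{\bm\alpha(S_n)\bar{\bm P}_j(T_n,t-)\bm M_{jk}(t)\bm 1}{\bm\alpha(S_n)\bar{\bm P}_j(T_n,t-)\bm 1}.
\end{equation}
\item[(ii)] For any law $\PP$ of $Z$, the following are equivalent:
\begin{enumerate}
\item[(a)] almost surely, $\Lambda_{jk}\ll\mu$ for all $j\ne k$;
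\item[(b)] $\PP\ll R_\mu$;
\item[(c)] $\PP$ is a total variation limit of aggregate Markov models with clock $\mu$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{ap:comp}.
\end{proof}

\begin{remark}
Countably many clocks are dominated by a single one. Hence $d(\PP,\eps)<\infty$ for all $\eps>0$ if and only if the compensators of $\PP$ are dominated by some clock. This fails, for instance, if a transition is forced a fixed time after a continuously distributed onset of disability.
\end{remark}

\subsection{The number of microstates}

We now state the main result.

\begin{theorem}\label{thm:main}
Let $\beta>0$, $H\ge2$, and $L=\log(1/\eps)$. As $\eps\downarrow0$,
\begin{align}
\sup_{\PP\in\mathcal C_+(\beta,H)}\log d(\PP,\eps)&=\frac{L^2}{8\beta(\log L-\log\log L)}+O\Big(\frac{L^2}{\log^2L}\Big),\label{eq:pos}\\
\sup_{\PP\in\mathcal C(\beta,H)}\log d(\PP,\eps)&=\frac{L^2}{8\min\{\beta,3\}(\log L-\log\log L)}+O\Big(\frac{L^2}{\log^2L}\Big),\label{eq:gen}
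\end{align}
with implied constants depending only on $\beta,H,J$. The upper bounds are achieved by smooth models with bounded rates. Each class contains a single law, independent of $\eps$, for which the formula holds without the supremum.
\end{theorem}
\begin{proof}
See Appendices~\ref{ap:upper} and~\ref{ap:lower}.
\end{proof}

With $\beta_*=\beta$ in~\eqref{eq:pos} and $\beta_*=\min\{\beta,3\}$ in~\eqref{eq:gen}, inversion shows that the optimal worst-case error with $\bar d$ microstates is
\[
\exp\Big\{-(2+o(1))\sqrt{\beta_*\log\bar d\,\log\log\bar d}\,\Big\}.
\]

\begin{remark}
The construction exploits that microstates are hidden. The chain first draws its whole route. During the first half of its jumps, it records rounded versions of the past jump times. It then draws rounded versions of the remaining jump times and forgets the past. Recording the past throughout would give $4$ in place of $8$, and so roughly square the number of microstates.
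\end{remark}

\section{Valuation}\label{sec:val}

The present value of a path-dependent contract is a measurable function $W$ of the path, and $\sup_{|W|\le1}|\EE_\PP W-\EE_\QQ W|=2\|\PP-\QQ\|$. Thus $d(\PP,\eps)$ is exactly the size of the smallest model that values all contracts with $|W|\le1$ to within $2\eps$. The same model also approximates later reserves and the intensities themselves.

\begin{proposition}\label{prop:val}
Let $\PP\in\mathcal C(\beta,H)$, and let $\QQ$ be a smooth aggregate Markov model with $\|\PP-\QQ\|\le\eps\le1/2$.
\begin{enumerate}
\item[(i)] Let $|W|\le1$, and let $V^\PP(t)$ and $V^\QQ(t)$ be versions, bounded by $1$, of its conditional means given the path up to time $t$. Then $\EE_\PP|V^\PP(t)-V^\QQ(t)|\le4\eps$.
\item[(ii)] Let $\lambda^\PP_{jk}$ be the intensities under $\PP$, and let $\lambda^\QQ_{jk}$ be given by~\eqref{eq:comp}. Then, for some $C=C(H,J)$,
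\[
\EE_\PP\int_0^1\sum_{j\ne k}\min\{|\lambda^\PP_{jk}(t)-\lambda^\QQ_{jk}(t)|,1\}\md t\le C\eps\log(1/\eps).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{ap:val}.
\end{proof}

\section{Extremal examples}\label{sec:ex}

Both examples alternate between states $1$ and $2$, say active and disabled. Write $\nu_n$ for the intensity in force after $n$ jumps. Fix an infinitely differentiable $\chi\colon[0,1]\to[0,1]$ which equals $0$ on $[0,1/4]$ and $1$ on $[1/2,1]$. Given $2m$ jump times, define $x,y\in\mathbb R^m$ by
\begin{equation}\label{eq:xy}
t_i=\frac{i-1+x_i}{4m},\qquad t_{m+i}=\frac12+\frac{i-1+y_i}{4m},\qquad i=1,\dots,m.
\end{equation}
(Here and in Appendix~\ref{ap:lower}, $y$ denotes this vector and not a route.) The inner product $x\cdot y$ is quadratic in the jump times, with first and second derivatives bounded by $16m^2$. Hence, for $K\ge1$, the derivatives of order $k$ of $\chi(t_{m+1})\cos(2\pi Kx\cdot y)$ are $O((m^2K)^k)$, and its $C^\beta$-norm is $O((m^2K)^\beta)$. The membership claims below therefore hold for sufficiently small $c=c(\beta)\in(0,1/2]$.

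\begin{example}\label{ex:pos}
Put $K_m=\lceil m^{2m/\beta}\rceil$ and $\theta_m=c(m^2K_m)^{-\beta}$. Let
\[
\nu_{2m}=1+\theta_m\chi(t_{m+1})\cos(2\pi K_mx\cdot y),\qquad m\ge1,
\]
and let all other $\nu_n$ equal $1$. This law belongs to $\mathcal C_+(\beta,2)$.
\end{example}

\begin{example}\label{ex:zero}
Let
\[
\nu_{2m}=c\big(1-\chi(t_{m+1})+2^{-m}\chi(t_{m+1})\sin^2(\pi x\cdot y)\big),\qquad m\ge1,
\]
and let all other $\nu_n$ equal $c$. This law belongs to $\mathcal C(\beta,2)$. In fact, the derivatives of each fixed order are bounded uniformly in $m$. For this example, put $K_m=\lceil m^{2m/3}\rceil$.
\end{example}

\begin{proposition}\label{prop:lower}
For the law $\PP$ of either example, there is $C=C(\beta)>1$ such that $d(\PP,C^{-m}m^{-4m})>K_m^{m-C}$ for all sufficiently large $m$.
\end{proposition}
\begin{proof}
See Appendix~\ref{ap:lower}.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

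Smooth aggregate Markov models approximate every jump process that has intensities, and Theorem~\ref{thm:main} gives the cost over the whole H\"older scale. The theorem is asymptotic and concerns the worst case, so special families may need far fewer microstates. We have not identified the coefficient of the term of order $L^2/\log^2L$, which is the first term that can depend on $H$ or $J$.

\appendix
\section{Proofs}\label{ap}

Constants $C$ depend at most on $\beta,H,J$ and may change from line to line.

\subsection{Compensators and their converse}\label{ap:comp}

A function $g$ on the path space is a \emph{matrix product of size $d$} if
\[
g(s_n)=\bm a\bm A_{y_0y_1}(t_1)\cdots\bm A_{y_{n-1}y_n}(t_n)\bm b_{y_n}.
\]
Here $\bm a$ and $\bm b_j$ are non-negative vectors, the $\bm A_{jk}$, $j\ne k$, are bounded measurable non-negative $d_j\times d_k$ matrix functions, $d_j\ge0$, and $\sum_jd_j=d$. By taking direct sums, a sum of matrix products is a matrix product, and the sizes add.

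\begin{lemma}\label{lem:doob}
Let $\PP$ have density $f$ with respect to $R_\mu$. Let $g$ be a matrix product of size $d$ with $\int|f-g|\md R_\mu<\eps<1$. Then $\|\PP-\QQ\|<\eps$ for an aggregate Markov model $\QQ$ with clock $\mu$, bounded rates, and at most $d+J$ microstates.
\end{lemma}
\begin{proof}
Add dummy states so that all $d_j\ge1$. The paths with $n$ jumps have $R_\mu$-mass at most $(J\mu((0,1]))^n/n!$. By dominated convergence, we may therefore increase the $\bm b_j$ slightly and assume that all their entries are positive. Stack them into $\bm b$, let $\bm A$ have blocks $\bm A_{jk}$ and zero diagonal blocks, and put
\[
\bm h(t)=\prod_{(t,1]}(\bm I+\bm A\md\mu)\,\bm b.
\]
Then $\bm h$ is bounded, $\bm h\ge\bm b$, and $\bm a\bm h(0)=\int g\md R_\mu>0$. Define
\[
\pi_e=\frac{a_eh_e(0)}{\bm a\bm h(0)},\qquad M_{ee'}(t)=\frac{A_{ee'}(t)h_{e'}(t)}{h_e(t-)},\quad e\ne e'.
\]
By the backward equation, the hazard of leaving $e$ is $-\mathrm dh_e(t)/h_e(t-)$. Its atoms are less than one, and the probability of staying in $e$ during $(s,t]$ is $h_e(t)/h_e(s)$. A path through microstates $e_0,\dots,e_n$ thus has density
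\[
\pi_{e_0}\prod_{i=1}^n\bigg(\frac{h_{e_{i-1}}(t_i-)}{h_{e_{i-1}}(t_{i-1})}M_{e_{i-1}e_i}(t_i)\bigg)\frac{h_{e_n}(1)}{h_{e_n}(t_n)}
=\frac{a_{e_0}\prod_{i=1}^nA_{e_{i-1}e_i}(t_i)\,b_{e_n}}{\bm a\bm h(0)}.
\]
Every jump changes the macrostate, so $Z$ has density $g/\int g$. Finally,
$\int|f-g/\int g|\le\int|f-g|+|\int g-1|<2\eps$.
\end{proof}

\begin{lemma}\label{lem:words}
Suppose that $g$ vanishes outside one route $y$ with $n\ge1$ jumps, and that on this route
\[
g(t_1,\dots,t_n)=\sum_{w\in\mathcal W}c_w\prod_{i=1}^n\varphi_{w_i}(t_i),
\]
where $\mathcal W$ is a finite set of words of length $n$, $c_w\ge0$, and the functions $\varphi$ are bounded, measurable, and non-negative. If $\mathcal W$ has at most $D$ prefixes and at most $D$ suffixes of each length $i\le n/2$, then $g$ is a matrix product of size at most $(n+1)D$.
\end{lemma}
\begin{proof}
Let $k=\lfloor n/2\rfloor$. Use levels $0,\dots,n$, with level $i$ placed in macrostate $y_i$. The states at level $i$ are the prefixes $w_1\cdots w_i$ if $i\le k$, and the suffixes $w_{i+1}\cdots w_n$ if $i>k$. All have length at most $n/2$. Appending a letter $a$ to a prefix, or deleting the first letter $a$ of a suffix, has weight $\varphi_a(t)$. The step from $w_1\cdots w_k$ to $w_{k+2}\cdots w_n$ has weight $\sum_{w_{k+1}}c_w\varphi_{w_{k+1}}(t)$, where $c_w=0$ outside $\mathcal W$. Let $\bm a$ and $\bm b$ be the indicators of levels $0$ and $n$. Expanding the product gives $g$.
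\end{proof}

A non-negative function supported on the path without jumps is a matrix product of size one.

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
(i) Start $\bm X$ in macrostate $j$ at time $s$, and make all microstates outside $j$ absorbing. The transition matrix within $j$ is then $\bar{\bm P}_j(s,t)$. By the forward equation, exit at time $t$ into the microstates of $k$ has $\mu$-density $\bar{\bm P}_j(s,t-)\bm M_{jk}(t)$. The strong Markov property and induction show that $(S_n,\bm X(T_n))$ has the vector density $\bm\alpha(s_n)$ on $\{T_n\le1\}$. Consequently, on $\{Y_n=j\}$ and for $t>T_n$,
\begin{align*}
\PP(T_{n+1}\in\mathrm dt,Y_{n+1}=k\mid S_n)&=\frac{\bm\alpha(S_n)\bar{\bm P}_j(T_n,t-)\bm M_{jk}(t)\bm 1}{\bm\alpha(S_n)\bm 1}\,\mu(\mathrm dt),\\
\PP(T_{n+1}\ge t\mid S_n)&=\frac{\bm\alpha(S_n)\bar{\bm P}_j(T_n,t-)\bm 1}{\bm\alpha(S_n)\bm 1}.
\end{align*}
Now apply~\eqref{eq:jacod}. The argument also shows that $Z$ has $R_\mu$-density $\bm\alpha(s_n)\bar{\bm P}_{y_n}(t_n,1)\bm 1$.

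(ii) The last observation shows that (c) implies (b). Assume (b). The density of $\PP$ can be approximated in $L^1(R_\mu)$ by non-negative finite combinations of indicators of boxes on finitely many routes, so Lemmas~\ref{lem:doob} and~\ref{lem:words} give (c). Moreover, $S_{n+1}$ has a density with respect to $\mu^{\otimes(n+1)}$ on each route. Hence the numerator in~\eqref{eq:jacod} is almost surely dominated by $\mu$, which gives (a).

Assume (a). For almost every $s_n$, the hazard measure of $T_{n+1}$ given $S_n=s_n$ is dominated by $\mu$ on $(t_n,u\wedge1]$, for conditionally almost every value $u$ of $T_{n+1}$. The same then holds for the conditional law itself. Countably many such intervals carry all its mass in $(t_n,1]$, so it is dominated by $\mu$ on $(t_n,1]$. Induction on $n$ gives (b).
\end{proof}

\subsection{The upper bounds}\label{ap:upper}

We need to approximate the likelihood using non-negative coefficients only, with constants that are at most exponential in the number of jumps.

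\begin{lemma}\label{lem:approx}
Let $n\ge1$, $B\ge1$, and let $f\ge0$ on $\Delta_n$ satisfy $\|f\|_{C^\beta}\le B$. Assume that $\beta\le3$ or that $f\ge1/B$. For each integer $K\ge2nB^2$, there is a function $g$ as in Lemma~\ref{lem:words} with
\[
D\le C^nK^{n/2+C},\qquad\int_{\Delta_n}|f-g|\le\frac{C^nBK^{-\beta}}{n!}.
\]
\end{lemma}
\begin{proof}
Put $\delta=1/K$ and $q=\lceil\beta\rceil$.

\emph{Boxes.} The simplex is covered by the grid cubes $\prod_i[(k_i-1)\delta,k_i\delta]$ with $k_1\le\dots\le k_n$. Call an equality $k_i=k_{i+1}$ a tie. Since $K\ge n$, at most $2^n(2K)^{n-j}/(n-j)!$ cubes have $j$ or more ties when $j<n$, and none do when $j\ge n$. For $j\le q$, their total volume is therefore at most $C^n\delta^j/n!$.

Keep the cubes without ties, and discard those with at least $q$ ties. In each other cube, cut the sides involved in a tie into intervals of length $\delta^q$, and keep the boxes whose $n$ sides are distinct intervals in increasing order. All kept boxes lie in $\Delta_n$. A point of $\Delta_n$ lost in the last step has $t_{i+1}-t_i\le\delta^q$ for some $i$, and such points have volume at most $n\delta^q/(n-1)!$. Setting $g=0$ outside the kept boxes thus costs at most $C^nB\delta^\beta/n!$.

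On a box, let $z_i\in[0,1]$ be the relative position of $t_i$ in the $i$th side $I_i$. We shall take $g$ to be a non-negative combination of the products
\begin{equation}\label{eq:letters}
\prod_{i=1}^n1_{I_i}(t_i)z_i^{a_i}(1-z_i)^{b_i},\qquad0\le a_i,b_i\le q.
\end{equation}
The letters are the triples $(I_i,a_i,b_i)$. A word contains at most $2q$ short intervals, so $D\le C^nK^{n/2+2q^2}$. Within a box, the Taylor remainder of degree $r=q-1$ is at most $B(n\delta)^\beta$. Recall also that $\Delta_n$ has volume $1/n!$.

\emph{The case $f\ge1/B$.} Let $g$ be the Taylor polynomial at the lower corner $v$, written in the variables $z_i$. The absolute values of its non-constant coefficients sum to at most $B(e^{n\delta}-1)\le2Bn\delta\le f(v)$. Rewrite each monomial having a negative coefficient by means of
\[
-z_{i_1}\cdots z_{i_k}=-1+\sum_{l=1}^kz_{i_1}\cdots z_{i_{l-1}}(1-z_{i_l}).
\]
The constant term stays non-negative, so $g$ has the required form.

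\emph{The case $\beta\le2$.} Let $V$ be the random vertex of the box with independent coordinates and mean $t$. Its probabilities have the form~\eqref{eq:letters}. Take $g(t)=\EE f(V)$. The linear Taylor term has mean zero, so $|f-g|\le B(n\delta)^\beta$.

\emph{The case $2<\beta\le3$.} On boxes from cubes with ties, again take $\EE f(V)$. The error is at most $B(n\delta)^2$ on a volume of at most $C^n\delta/n!$, which suffices. On a cube without ties, $\operatorname{Var}V_i=\delta^2z_i(1-z_i)$. By Taylor's formula and the H\"older bound on $\partial_i^2f$, the function
\begin{equation}\label{eq:corrected}
\EE\sum_{i=1}^n\Big(\frac{f(V)}n-\frac{\delta^2}2\partial_i^2f(V)z_i(1-z_i)\Big)
\end{equation}
is within $2B(n\delta)^\beta$ of $f(t)$. Call a grid point $v\in\Delta_n$ \emph{$i$-bad} if $f(v)<n\delta^2\partial_i^2f(v)/4$. Obtain $g$ from~\eqref{eq:corrected} by deleting the derivative term whenever $V$ is $i$-bad. Then $g$ has the required form, because
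\[
a-bz(1-z)=az^2+a(1-z)^2+(2a-b)z(1-z).
\]
Each grid point belongs to at most $2^n$ cubes, so the deletions cost at most
\begin{equation}\label{eq:cost}
2^n\delta^{n+2}\sum_{i=1}^n\ \sum_{v\ i\text{-bad}}\partial_i^2f(v).
\end{equation}

Let $\phi$ be the restriction of $f$ to a grid line in direction $i$; its domain is a segment. Let $u<w$ be $i$-bad points on it with $w-u\ge3n\delta$, and put $a=\phi''(u)>0$. We claim that $a\le2B(w-u)^{\beta-2}$. Otherwise $a/2\le\phi''\le3a/2$ on $[u,w]$, and
\[
0\le\phi\Big(\frac{u+w}2\Big)\le\frac{\phi(u)+\phi(w)}2-\frac{a(w-u)^2}{16}<\frac a{16}\big(5n\delta^2-(w-u)^2\big)<0,
\]
which is absurd. Since $\beta\le3$, the claim gives $\phi''(u)\le2B\delta^{\beta-3}(w-u)$.

Split the grid points on the line into $3n$ residue classes. Within a class, sum the last inequality over consecutive bad points, and bound $\phi''$ by $B$ at the final one. The bad points of the whole line then contribute at most $9nB\delta^{\beta-3}$. In each direction, at most $(2K)^{n-1}/(n-1)!$ grid lines meet $\Delta_n$. Hence~\eqref{eq:cost} is at most $C^nB\delta^\beta/n!$.
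\end{proof}

From now on, put $\kappa=L/\log L$ and $\ell=\log\kappa=\log L-\log\log L$.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Since $\mathcal C(\beta,H)\subset\mathcal C(3,H)$ for $\beta>3$, we may assume that $\beta\le3$ or $\PP\in\mathcal C_+(\beta,H)$. Let $\mu$ be Lebesgue measure. With $t_0=0$ and $t_{n+1}=1$, the density of $\PP$ on the route $y$ is
\[
f_y(t)=\prod_{i=1}^n\nu_{y_0\cdots y_i}(t_1,\dots,t_i)\prod_{i=0}^n\prod_{k\ne y_i}\exp\Big\{-\int_{t_i}^{t_{i+1}}\nu_{y_0\cdots y_ik}(t_1,\dots,t_i,u)\md u\Big\}.
\]
The substitution $u=(1-v)t_i+vt_{i+1}$ and the chain rule show that each factor has $C^\beta$-norm at most $C$. Leibniz' rule gives $\|fg\|_{C^\beta}\le C\|f\|_{C^\beta}\|g\|_{C^\beta}$. These constants do not depend on $n$, because a function with partial derivatives bounded by $B$ is $B$-Lipschitz for $|\cdot|_1$. Thus $\|f_y\|_{C^\beta}\le C_0^n$ for $n\ge1$ and some constant $C_0$. After increasing $C_0$, we also have $f_y\equiv0$ or $f_y\ge C_0^{-n}$ whenever $\PP\in\mathcal C_+(\beta,H)$.

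As $\PP(T_n\le1)\le(JH)^n/n!$, the paths with more than $2\kappa$ jumps have probability less than $\eps/2$ for small $\eps$. Put $g=0$ on these paths and on routes with $f_y\equiv0$. Match the density exactly on the path without jumps. On the other routes, apply Lemma~\ref{lem:approx} with $B=C_0^n$ and
\[
K=K(n)=\big\lceil C_1^n\max\{1,(n!\,\eps)^{-1/\beta}\}\big\rceil.
\]
For a large constant $C_1$, the lemma applies and gives error at most $\eps(4J)^{-n}$ on each route. The total $L^1$ error is then less than $\eps$.

We have $\log n!\ge n\log n-n\ge n\ell-\kappa$, so $\log K(n)\le(L-n\ell)_+/\beta+O(\kappa)$ for $n\le2\kappa$. There are $e^{O(\kappa)}$ routes involved. Lemmas~\ref{lem:doob} and~\ref{lem:words} yield
\[
\log d(\PP,\eps)\le\max_{n\le2\kappa}\frac{n(L-n\ell)_+}{2\beta}+O(\kappa^2+L)\le\frac{L^2}{8\beta\ell}+O(\kappa^2).\qedhere
\]
\end{proof}

\subsection{The lower bounds}\label{ap:lower}

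In this subsection, $x,y\in[0,1]^m$, $(a\otimes b)(x,y)=a(x)b(y)$, and $\sigma=x\cdot y\bmod1$. By the Cauchy--Schwarz inequality and Plancherel's theorem on $\mathbb R^m$,
\begin{equation}\label{eq:planch}
\Big|\int(a\otimes b)e^{2\pi\mathrm ik\sigma}\Big|\le|k|^{-m/2}\|a\|_2\|b\|_2,\qquad k\in\mathbb Z\setminus\{0\}.
\end{equation}
Let $p\ge18$, $K\ge2$, and $m>6p$ be integers. Call $a\otimes b$ \emph{flat} if $\int a\le1$, $\int b\le1$, $0\le a\le K^i$, and $0\le b\le K^j$ for some integers $i,j\ge0$ with $i+j\le m-5p$.

\begin{lemma}\label{lem:flat}
Let $0\le F\le2$. Let $G$ be a sum of at most $K^{m-6p-1}$ products $a\otimes b$ with $a,b\ge0$, and suppose that $\zeta=\int|F-G|\le1$. Then
\[
G=G_0+\sum_\iota w_\iota\,a_\iota\otimes b_\iota,
\]
where $G_0\ge0$, $\int G_0\le\zeta+8K^{-p}$, $w_\iota\ge0$, $\sum_\iota w_\iota\le3m^2$, and each $a_\iota\otimes b_\iota$ is flat.
\end{lemma}
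\begin{proof}
Write each term of $G$ as $w\,a\otimes b$ with probability densities $a,b$. The weights sum to $\int G\le3$. Split $a$ into $a^{(0)}=a1_{(a\le1)}$ and $a^{(i)}=a1_{(K^{i-1}<a\le K^i)}$, $i\ge1$, and split $b$ likewise. Keep the at most $m^2$ products $a^{(i)}\otimes b^{(j)}$ with $i+j\le m-5p$, and put the rest into $G_0$.

The rest is supported where $(a\vee1)\otimes(b\vee1)\ge K^{m-5p-1}$. This set has volume at most $4K^{-(m-5p-1)}$. The union $A$ of these sets over all terms has volume at most $4K^{-p}$, and so $\int G_0\le\int_AG\le\zeta+8K^{-p}$.
\end{proof}

This suffices for Example~\ref{ex:pos}. For Example~\ref{ex:zero}, we show that the distribution of $\sigma$ under a flat product cannot resolve a zero at the scale
\[
\rho=\frac1{K\log^5K}.
\]
Call a probability measure $u$ on $\mathbb R/\mathbb Z$ \emph{regular} if $\sum_{|k|\ge K}|\hat u(k)|\le K^{-4}$. Such a measure has a continuous density, also denoted by $u$.

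\begin{lemma}\label{lem:harnack}
If $K$ exceeds an absolute constant and $u,v$ are regular, then
\[
(u*v)(s)\le3(u*v)(s')+18K^{-4}\qquad\text{for }|s-s'|\le\rho.
\]
\end{lemma}
\begin{proof}
We first show that real polynomials $P,Q$ of degree at most $n$, $n\ge1$, satisfy
\begin{equation}\label{eq:poly}
\int_0^1|P'Q|\le256n^4\int_0^1|PQ|.
\end{equation}
Assume $P\not\equiv0$ and put $S=P'Q$. Markov's polynomial inequality gives $\|S'\|_\infty\le8n^2\|S\|_\infty$ on $[0,1]$. Hence $|S|\ge\|S\|_\infty/2$ on an interval of length $1/(16n^2)$, and $\|S\|_\infty\le32n^2\|S\|_1$. The points within $1/(128n^3)$ of a complex zero of $P$ have total length at most $1/(64n^2)$, so they carry at most half of $\|S\|_1$. Elsewhere $|P'/P|\le128n^4$. This proves~\eqref{eq:poly}.

Put $\eta=K^{-4}$. Let $u_0,v_0$ be the Fourier sums of $u,v$ over $|k|<K$, and let $g=u_0*v_0$. Each of $|u-u_0|$, $|v-v_0|$, and $|u*v-g|$ is at most $\eta$. Fix $s$ and put $w(t)=v_0(s-t)$. The derivatives of order $j\ge0$ of $u_0$ and $w$ are bounded by $2K(2\pi K)^j$.

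Divide the circle into $K$ equal intervals. On each, let $P,Q$ be the Taylor polynomials of $u_0,w$ of degree $n=\lceil\log K\rceil$. For large $K$, each of $|u_0-P|$, $|u_0'-P'|$, and $|w-Q|$ is at most $2K^2(2\pi)^{n+1}/n!\le K^{-8}$. Thus $|u_0'w-P'Q|\le\eta$ and $|u_0w-PQ|\le\eta$. Rescaling~\eqref{eq:poly} and summing over the intervals gives
\[
|g'(s)|\le\int|u_0'w|\le\eta+256n^4K\Big(\int|u_0w|+\eta\Big).
\]
Since $|u_0|\le u+\eta$ and $|v_0|\le v+\eta$, we have $\int|u_0w|\le(u*v)(s)+3\eta\le g(s)+4\eta$. It follows that $|g'|\le257n^4K(g+5\eta)$. For large $K$, the function $\log(g+5\eta)$ therefore varies by at most $1$ over a distance $\rho$. Finally, $u*v\le g+5\eta\le u*v+6\eta$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $K$ be as in Lemma~\ref{lem:harnack}, $I=[0,\rho]$, and $I'=[0,\rho/m]$. If the measure $\omega$ has a flat density $a\otimes b$, then
\[
\omega(\sigma\in I)\le3m^2\omega(\sigma\in I')+CmK^{-4}.
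\]
\end{lemma}
\begin{proof}
Let $i,j$ be as in the definition of flatness. For $4\le l\le m-4$, put
\[
\xi_l=(x_{>l},y_{\le l}),\qquad U_l(x_{>l})=\int a\md x_{\le l},\qquad V_l(y_{\le l})=\int b\md y_{>l}.
\]
Under $\omega$, the variable $\xi_l$ has density $U_lV_l$, and we work where this is positive. Given $\xi_l$, the vectors $x_{\le l}$ and $y_{>l}$ are independent. Hence $\sigma$ has conditional law $u_l*v_l$, where $u_l$ and $v_l$ are the conditional laws of $x_{\le l}\cdot y_{\le l}$ and $x_{>l}\cdot y_{>l}$ modulo one. We show that, outside a small set, both are regular for some $l$.

\emph{Choice of $l$.} Define the following functions of $\xi_l$:
\[
\Gamma_l=K^{i-l}V_l/U_l,\qquad\Gamma_l'=K^{j-(m-l)}U_l/V_l.
\]
Then $\Gamma_l\Gamma_l'\le K^{-5p}$. Each of the sets
\[
\{V_{l+1}<K^{-p}V_l\},\quad\{U_l<K^{-p}U_{l+1}\},\quad\{V_4<K^{-p}\},\quad\{U_{m-4}<K^{-p}\},
\]
where $4\le l<m-4$, has $\omega$-mass at most $K^{-p}$. For instance, the mass of the first is at most $\int V_{l+1}1_{(V_{l+1}<K^{-p}V_l)}\le K^{-p}\int V_l$. Outside these sets, using $U_l\le K^i$ and $V_l\le K^j$, we have
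\[
\Gamma_4\ge K^{-4-p},\qquad\Gamma_{l+1}\ge K^{-1-2p}\Gamma_l,\qquad\Gamma_{m-4}\le K^{4-4p}\le K^{-p}.
\]
The first $l\ge4$ with $\Gamma_l\le K^{-p}$ therefore has $\Gamma_l\ge K^{-4p}$, and so also $\Gamma_l'\le K^{-p}$.

\emph{Regularity.} Fix $l$ and $|k|\ge K$. Put
\[
\psi_k(\xi_l)=\int a(x)e^{-2\pi\mathrm ik\,x_{\le l}\cdot y_{\le l}}\md x_{\le l}=U_l\hat u_l(k).
\]
Plancherel's theorem in the variable $y_{\le l}$ gives $\int|\psi_k|^2\md\xi_l\le|k|^{-l}\int a^2\le|k|^{-l}K^i$. By the Cauchy--Schwarz inequality and $\int U_lV_l\le1$,
\[
\int_{\Gamma_l\le K^{-p}}|\hat u_l(k)|\md\omega
\le\Big(\int_{\Gamma_l\le K^{-p}}|\psi_k|^2\frac{V_l}{U_l}\md\xi_l\Big)^{1/2}
\le K^{-p/2}\Big(\frac K{|k|}\Big)^{l/2}.
\]
Since $l\ge4$ and $p\ge18$, the sum over $|k|\ge K$ is at most $4K^{-8}$. Thus the set where $\Gamma_l\le K^{-p}$ but $u_l$ is not regular has mass at most $4K^{-4}$. By symmetry, the same holds for $\Gamma_l'$ and $v_l$, since $m-l\ge4$.

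\emph{Conclusion.} Let $A_l$ be the event, determined by $\xi_l$, that $u_l$ and $v_l$ are both regular. We have shown that the complement of $\bigcup_lA_l$ has mass at most $CmK^{-4}$. Integrating Lemma~\ref{lem:harnack} over $s\in I$, averaging over $s'\in I'$, and integrating over $A_l$ gives
\[
\omega(\{\sigma\in I\}\cap A_l)\le3m\,\omega(\sigma\in I')+18K^{-4}.
\]
Summing over $l$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take $K=K_m$, $p=\max\{18,\lceil\beta\rceil+1\}$, and $m$ large. Note that $K$ grows faster than any power of $m$. Let $\QQ$ be an aggregate Markov model with $\bar d\le K^{m-6p-1}$. It suffices to show that $\|\PP-\QQ\|>C^{-m}m^{-4m}$.

Consider the event that the first $2m$ jump times have the form~\eqref{eq:xy} with $x,y\in(0,1)^m$, and that there is no further jump (Example~\ref{ex:pos}) or at least one further jump (Example~\ref{ex:zero}). It is the intersection of an event before time $1/4$, which fixes the number of jumps and determines $x$, and an event after time $1/4$, which determines $y$. By the Markov property of $\bm X$ at time $1/4$, the distribution of $(x,y)$ on this event under $\QQ$ is a sum of $\bar d$ product measures. Its absolutely continuous part thus has a density which is a sum of $\bar d$ non-negative products.

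Under $\PP$, all intensities before the $2m$th jump are constant on this event, because $\chi(t_{m'+1})=0$ for $m'<m$. Below we write the resulting density of $(x,y)$ as $\tau F$, with $0\le F\le2$ and a constant $\tau\ge C^{-m}m^{-2m}$. Write the density under $\QQ$ as $\tau G$, and put $\zeta=\int|F-G|$. Then $2\|\PP-\QQ\|\ge\tau\zeta$, and it remains to prove that
\begin{equation}\label{eq:goal}
\zeta\ge C^{-m}m^{-2m}.
\end{equation}
We may assume that $\zeta\le1$, so that Lemma~\ref{lem:flat} applies. Note that $1/4\le1-t_{2m}\le1/2$.

\emph{Example~\ref{ex:pos}.} Here $\tau=e^{-1}(4m)^{-2m}$ and
\[
F=\exp\{-\theta_m(1-t_{2m})\cos(2\pi K\sigma)\}.
\]
By~\eqref{eq:planch}, $\int\cos(2\pi K\sigma)=o(\theta_m)$ and $\int\cos^2(2\pi K\sigma)=1/2+o(1)$. Expanding the exponential gives $\int F\cos(2\pi K\sigma)\le-\theta_m/10$ for large $m$. A flat product has $\|a\|_2\|b\|_2\le K^{(m-5p)/2}$, so Lemma~\ref{lem:flat} and~\eqref{eq:planch} give
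\[
\Big|\int G\cos(2\pi K\sigma)\Big|\le\zeta+8K^{-p}+3m^2K^{-5p/2}=\zeta+o(\theta_m).
\]
Thus $\theta_m/10\le2\zeta+o(\theta_m)$, and~\eqref{eq:goal} follows from the definition of $\theta_m$.

\emph{Example~\ref{ex:zero}.} The density under $\PP$ is
\[
(4m)^{-2m}c^{2m}e^{-ct_{2m}}\big(1-\exp\{-c2^{-m}(1-t_{2m})\sin^2(\pi\sigma)\}\big).
\]
With $\tau=(4m)^{-2m}c^{2m+1}2^{-m}$, we get $\sin^2(\pi\sigma)/24\le F\le\sin^2(\pi\sigma)$.

Under Lebesgue measure, $\sigma$ has Fourier coefficients $z_k^m$, where $z_k=\int_0^1\int_0^1e^{-2\pi\mathrm ikst}\md s\md t$. Here $|z_{\pm1}|<1$, and $|z_k|\le|k|^{-1/2}$ by~\eqref{eq:planch}. For large $m$, the density of $\sigma$ therefore lies between $1/2$ and $2$. Consequently,
\[
\int_{\sigma\in I}F\ge\frac{\rho^3}{36},\qquad\int_{\sigma\in I'}F\le\frac{7\rho^3}{m^3}.
\]
Lemmas~\ref{lem:flat} and~\ref{lem:spread} now give
\[
\frac{\rho^3}{36}-\zeta\le\int_{\sigma\in I}G\le\zeta+3m^2\Big(\frac{7\rho^3}{m^3}+\zeta\Big)+Cm^3K^{-4}.
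\]
Since $m^3K^{-4}=o(\rho^3)$, we obtain $\zeta\ge\rho^3/(Cm^2)$ for large $m$. As $K=\lceil m^{2m/3}\rceil$, this implies~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Let $\beta_*=\beta$ in Example~\ref{ex:pos} and $\beta_*=3$ in Example~\ref{ex:zero}. With $C$ from Proposition~\ref{prop:lower}, take $m=\lfloor(L-\kappa\log C)/(4\ell)\rfloor$. Then $m\sim\kappa/4$, so $\log m=\ell+O(1)$, and $m\le\kappa$ for small $\eps$. In particular, $4m\log m+m\log C\le L$, that is, $\eps\le C^{-m}m^{-4m}$. Therefore
\[
\log d(\PP,\eps)\ge(m-C)\frac{2m\log m}{\beta_*}=\frac{2m^2\ell}{\beta_*}+O(\kappa^2)=\frac{L^2}{8\beta_*\ell}+O(\kappa^2).
\]
Example~\ref{ex:pos} gives~\eqref{eq:pos}, and also~\eqref{eq:gen} for $\beta\le3$. Example~\ref{ex:zero} gives~\eqref{eq:gen} for $\beta>3$.
\end{proof}

\subsection{Valuation}\label{ap:val}

\begin{proof}[Proof of Proposition~\ref{prop:val}]
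(i) Put $\Phi=\operatorname{sign}(V^\PP(t)-V^\QQ(t))\,(W-V^\QQ(t))$. Then $|\Phi|\le2$, $\EE_\QQ\Phi=0$, and $\EE_\PP\Phi=\EE_\PP|V^\PP(t)-V^\QQ(t)|$. The two expectations differ by at most $4\eps$.

(ii) For $t>t_n$, let $p(s_n,t)$ and $q(s_n,t)$ be the densities of $S_n$ on $\{T_{n+1}\ge t\}$ under $\PP$ and $\QQ$. Let $\lambda\le H$ and $\lambda'$ be the corresponding intensities of a jump to $k$. Then $p\lambda$ and $q\lambda'$ are the densities of $S_{n+1}$ at $(s_n,t,k)$. We claim that
\[
p\min\{|\lambda-\lambda'|,1\}\le|p\lambda-q\lambda'|+(H+1)|p-q|.
\]
For $\lambda'\le\lambda+1$, this is the triangle inequality. Otherwise it follows from $q\lambda'-p\lambda\ge p-(\lambda+1)(p-q)$.

Integrate over $s_n$ and $t$, and sum over $k$ and $n<n_0$. The first term contributes at most $2\eps$ for each $n$. The second contributes at most $2J(H+1)\eps$ in total, since for fixed $t$ the functions $p$ and $q$ are the densities of the path before time $t$. The part of the expectation with $n\ge n_0$ is at most $J\PP(T_{n_0}\le1)\le J(JH)^{n_0}/n_0!$. Taking $n_0=\lceil C\log(1/\eps)\rceil$ with $C$ large completes the proof.
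\end{proof}

\end{document}
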